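\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ot}{\otimes}
\newcommand{\con}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
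\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large Blocks and fusion matrices for\\
$C_2$-cofinite vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the eigenvalues of the fusion matrices, with their
multiplicities, for every simple, $\N$-graded, self-contragredient,
$C_2$-cofinite vertex operator algebra. The local factors of the
Grothendieck algebra correspond bijectively to the blocks of the module
category, and the dimension of each factor is the number of simple modules
in its block. In particular, two simple modules are linked if and only if
they have the same Hopf link invariants. The results hold for all modular
tensor categories over $\C$, semisimple or not.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper describes the spectrum of the fusion matrices of a
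$C_2$-cofinite vertex operator algebra which need not be rational.

Let $V$ be a simple, $\N$-graded, self-contragredient, $C_2$-cofinite
vertex operator algebra. Its modules form a modular tensor category $\cC$,
which is in general not semisimple (\cite{Mc1}). Let $\Gr(\cC)$ be the
complexified Grothendieck ring. The \emph{fusion matrix} $N_U$ of a module
$U$ is the matrix of multiplication by $[U]$ in the basis of simple modules.
Its entry $[U\boxtimes Y:X]$ is the dimension of the space of logarithmic
intertwining operators from $U$ and $Y$ to the injective hull of $X$.
Encircling a simple module $X$ by a loop labelled $U$ gives a number
$s_X(U)$, the \emph{Hopf link invariant}, and $s_X$ is a character of
$\Gr(\cC)$.

For rational $V$, Verlinde's formula (\cite{Ve}) says that $\Gr(\cC)$ is
semisimple and that its characters are in bijection with the simple modules.
For the triplet algebras $\Gr(\cC)$ has nilpotent elements. Fuchs, Hwang,
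Semikhatov and Tipunin (\cite{FHST}) found a substitute for Verlinde's
diagonalization in this case. Their fusion matrices take a block form with
one block for each linkage class of simple modules, and the size of the block
is the size of the class. To our knowledge it has been open whether this
pattern holds in general.

The closest general results are the following. Hopf links embed $\Gr(\cC)$
in the center of $\cC$ (\cite{Sh1,GR1}), so every character of $\Gr(\cC)$ is
some $s_X$. Gainutdinov and Runkel (\cite{GR2}) proved that $\cC$ has a
simple projective object, that the action of $\Gr(\cC)$ on the classes of
projective objects is diagonalizable, and that $\Gr(\cC)$ is semisimple only
if $\cC$ is; see also \cite{La,CW,CG}. These results do not decide whether two
blocks can share a character, and they do not give the multiplicities.

We settle both points (Theorem \ref{thm-main}). Two simple modules $X$ and
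$Y$ lie in the same block if and only if $s_X=s_Y$, and
\begin{equation*}
\det(x-N_U)=\prod_{X:\text{ simple}}\bigl(x-s_X(U)\bigr)
\end{equation*}
for every module $U$. We deduce that a simple module is projective if and
only if it is the only simple module in its block (Theorem \ref{thm-proj}).
Thus the fusion matrices alone determine the number of blocks, their sizes,
and the number of simple projective modules.

Our proof loosely resembles the method by which Abe and Arike (\cite{AA}) computed
the fusion rules of the even symplectic fermions. They replace a module by
its Frenkel--Zhu bimodule, contract the bimodule, and fix a dimension by two
opposite bounds. We use bimodules over the endomorphism algebra $A$ of a
projective generator, and we contract the bimodules of all tensor powers of
one projective module. The contractions carry a cyclic rotation, which
computes the cyclic homology of $A$. A Hopf link identifies it with a second
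rotation made from the braiding, and this one splits along the blocks. A
deformation argument bounds the homology of each summand from below. The
first rotation gives the sum of these dimensions, and this forces all the
bounds to be equalities.

Several ideas come from elsewhere. The Hopf link map is a form of
Lyubashenko's $S$-transformation (\cite{Ly}). The two rotations correspond
to the two circles of a torus; modular and cyclic actions on the Hochschild
complex of $\cC$ were studied in \cite{SW,MW}. We use Goodwillie's theorem
(\cite{Go}), Eisenbud's higher homotopies (\cite{Ei}), and the Cartan homotopy
formula of Rinehart and Getzler (\cite{Ri,Ge}). The deformation is modelled
on the twisted de Rham complex (cf.\ \cite{Sa}).

Section 2 collects the facts we need on modular tensor categories, bimodules
and cyclic homology. The two rotations are constructed and identified in
section 3. In section 4 we count the periodic classes belonging to a block.
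Section 5 contains the main theorems. A homotopy formula needed in section 4
is verified in the appendix.

\section{Preliminaries}
\subsection{Modular tensor categories}
A \emph{modular tensor category} is a finite tensor category over $\C$
(\cite{EGNO}) with a ribbon structure whose M\"uger center is trivial.

\begin{theorem}[{\cite[Theorem 1.3]{Mc1}}]\label{thm-mcrae}
Let $V$ be a simple, $\N$-graded, self-contragredient, $C_2$-cofinite vertex
operator algebra. Then its grading-restricted generalized modules form a
modular tensor category.
\end{theorem}

From now on $\cC$ is a modular tensor category, which we take to be strict.
We write $\ot$ for its tensor product, $\one$ for the unit, $c$ for the
braiding and $\theta$ for the twist. With $m_{X,Y}=c_{Y,X}c_{X,Y}$ we have
$\theta_{X\ot Y}=m_{X,Y}(\theta_X\ot\theta_Y)$. The tensor product is exact.
If $P$ is projective, then it is injective, and $P^*$ and $P\ot X$ are
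projective.

Let $j_P:P\to P^{**}$ be the pivotal isomorphism. The partial trace of
$g:Z\ot P\to Z'\ot P$ is
\begin{equation*}
\tr^P(g)=\bigl(1\ot\ev_{P^*}(j_P\ot1)\bigr)(g\ot1_{P^*})(1\ot\coev_P):Z\to Z'.
\end{equation*}
It is natural in $Z$ and $Z'$, it is cyclic in $P$, and it commutes with
tensoring on the left. Moreover
\begin{equation}\label{eq-trace}
\tr^{Y\ot P}=\tr^Y\tr^P,\qquad \tr^Y(c_{Y,Y})=\theta_Y.
\end{equation}

The \emph{open Hopf link} $h_U$ is the natural endomorphism of the identity
functor given by $(h_U)_W=\tr^U(m_{W,U})$. The map $[U]\mapsto h_U$ is an
algebra homomorphism $h$ on the commutative algebra $\Gr(\cC)$
(\cite{Sh1,GR1}). For simple $X$ we define $s_X(U)$ by
$(h_U)_X=s_X(U)1_X$.

Let $\LL=\int^{Z}Z^*\ot Z$ be the coend, with structure maps $i_Z$. The
following is Shimizu's theorem applied to the reverse braiding, which has the
same M\"uger center.

\begin{theorem}[{\cite[Theorem 1.1]{Sh2}}]\label{thm-shimizu}
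Define $\omega:\LL\ot\LL\to\one$ by
\begin{equation*}
\omega(i_Z\ot i_Y)=(\ev_Z\ot\ev_Y)(1\ot m_{Z,Y^*}^{-1}\ot1).
\end{equation*}
Then $\omega$ is nondegenerate. That is, $x\mapsto\omega(x\ot1)$ is a bijection
$\Hom(Z,\LL)\to\Hom(Z\ot\LL,\one)$ for every object $Z$.
\end{theorem}

\subsection{Bimodules and their contractions}
Fix a projective generator $G$ and set $A=\End(G)^{\rm op}$. The functor
$\Hom(G,-)$ is an equivalence from $\cC$ to the finite-dimensional left
$A$-modules. We regard $\theta$ and $h_U$ as central elements of $A$. For a
block $\beta$ let $e_\beta$ be its central idempotent, let
$A_\beta=Ae_\beta$, and let $r_\beta$ be the number of simple objects in
$\beta$. The center of $A_\beta$ is local, so $s_X$ is the same for all simple
$X$ in $\beta$. We denote this character by $s_\beta$.

To an object $X$ we attach the $A$-bimodule
\begin{equation*}
A(X)=\Hom(G,X\ot G),\qquad a\cdot f\cdot a'=(1_X\ot a')\circ f\circ a.
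\end{equation*}

\begin{lemma}\label{lem-bimod}
{\rm(1)} The map $f\ot g\mapsto(1_X\ot g)f$ is an isomorphism
\begin{equation*}
A(X)\ot_A\Hom(G,W)\cong\Hom(G,X\ot W).
\end{equation*}
In particular $A(X)\ot_AA(Y)\cong A(X\ot Y)$.

\noindent
{\rm(2)} If $X$ is projective, then $A(X)$ is a projective bimodule.
\end{lemma}
\begin{proof}
(1) Both sides are right exact in $W$, and they agree for $W=G$.

(2) By (1), $A(X)$ is projective as a right module. Hence a projective
bimodule resolution of $A(X)$, tensored with a left module $S$, is a projective
resolution of $A(X)\ot_AS$. It follows that
\begin{equation*}
\Ext^1_{A\ot A^{\rm op}}\bigl(A(X),\Hom_\C(S,S')\bigr)
\cong\Ext^1_A(A(X)\ot_AS,S').
\end{equation*}
The right-hand side vanishes by (1), because $X\ot W$ is always projective.
Every simple bimodule has the form $\Hom_\C(S,S')$.
\end{proof}

By (1) the space of intertwining operators $\Hom(X\ot W,W')$ is dual to
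\begin{equation*}
\Hom(G,W')^*\ot_AA(X)\ot_A\Hom(G,W).
\end{equation*}
Thus $A(X)$ plays the role of the Frenkel--Zhu bimodule (\cite{FZ,AA}), and
for it the usual upper bound is an equality.

For a bimodule $F$ we define its \emph{contraction} and its \emph{centralizer}
by
\begin{equation*}
\con{F}=F/\,{\rm span}\{af-fa\},\qquad F^A=\{f\;|\;af=fa\text{ for all }a\in A\}.
\end{equation*}
Evaluation at $G$ identifies $\Nat(\id,X\ot-)$ with $A(X)^A$. Let $P$ be
projective, and choose $p_\alpha:G\to P$ and $q_\alpha:P\to G$ with
$\sum p_\alpha q_\alpha=1_P$. A morphism $f:P\to X\ot P$ has the class
\begin{equation*}
[f]=\sum_\alpha[(1_X\ot q_\alpha)fp_\alpha]\in\con{A(X)}.
\end{equation*}
This class is independent of the choices, and $[(1_X\ot a)g]=[ga]$ for
$g:P\to X\ot P'$ and $a:P'\to P$ with $P'$ projective.

The category $\cC$ is unimodular (\cite[Proposition 4.5]{ENO}) and pivotal, so
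$A$ is a symmetric algebra (\cite{FSS,GR2}). Let $\phi$ be a symmetrizing form
and let $\{x_i\}$, $\{y_i\}$ be dual bases. We have the natural map
\begin{equation}\label{eq-higman}
\gamma_F:\con{F}\to F^A,\qquad [f]\mapsto\sum_ix_ify_i.
\end{equation}
It is bijective for $F=A\ot A$, and hence for every projective bimodule. The
same applies to each $A_\beta$.

\subsection{Cyclic homology}
\begin{definition}
An \emph{$S$-complex} is a graded space $M=\bigoplus_{n\ge0}M_n$, with
$\dim M_n<\infty$, together with maps $d_0$ of degree $-1$ and $d_1$ of degree
$1$ such that $d_0^2=d_1^2=d_0d_1+d_1d_0=0$.
\end{definition}

Set $T(M)_n=\bigoplus_{p\ge0}M_{n-2p}$, and call $p$ the \emph{column}. Let $S$
be the map which lowers the column by one and kills column $0$. Then $T(M)$ is
a complex with differential $d_0+Sd_1$, and $T^k(M)=\ker S^k$ is a subcomplex.
We put
\begin{align*}
&\delta_{n,k}(M)=\dim H_n(T^k(M)),\\
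&K_k(M)={\rm Im}\bigl(S^k:H_{2k}(T(M))\to H_0(T(M))\bigr),\qquad
K(M)=\bigcap_{k\ge1}K_k(M).
\end{align*}
The elements of $K(M)\subset H_0(M,d_0)$ are the \emph{periodic classes}. The
exact sequence
\begin{equation*}
H_{2k}(T(M))\to H_0(T(M))\to H_{2k-1}(T^k(M))\to H_{2k-1}(T(M))\to0
\end{equation*}
and the equality $H_{2k-1}(T(M))=H_{2k-1}(T^{k+1}(M))$ give
\begin{equation}\label{eq-K}
\dim K_k(M)=\delta_{0,1}(M)-\delta_{2k-1,k}(M)+\delta_{2k-1,k+1}(M).
\end{equation}

An \emph{equivalence} $M\to M'$ is a chain map $\sum_{j\ge0}S^jf_j:T(M)\to T(M')$
in which $f_j:M\to M'$ has degree $2j$ and $f_0$ is a quasi-isomorphism for
$d_0$. By the five lemma it preserves all $\delta_{n,k}$, and it maps $K(M)$
isomorphically onto $K(M')$.

Let $C_n$ $(n\ge0)$ be spaces with faces $\partial_0,\dots,\partial_n:C_n\to C_{n-1}$
satisfying the simplicial identities, and with automorphisms $\tau$ such that
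\begin{equation}\label{eq-cyclic}
\partial_0\tau=\partial_n,\qquad \partial_i\tau=\tau\partial_{i-1}\quad(1\le i\le n).
\end{equation}
On $C_n$ put $t=(-1)^n\tau$ and
\begin{equation*}
b=\sum_{i=0}^n(-1)^i\partial_i,\qquad b'=\sum_{i=0}^{n-1}(-1)^i\partial_i,\qquad
N=\sum_{i=0}^nt^i.
\end{equation*}
The relations \eqref{eq-cyclic} imply $b(1-t)=(1-t)b'$ and $Nb=b'N$
(cf.\ \cite[Lemma 2.1.1]{Lo}; the computation does not use $\tau^{n+1}=1$).
Define $M(C)_n=C_n\oplus C_{n-1}$ and
\begin{equation*}
d_0(x,y)=(bx+(1-t)y,\,-b'y),\qquad d_1(x,y)=(0,Nx).
\end{equation*}
Then $d_0^2=d_1^2=0$, and on each summand $C_n$ we have
\begin{equation}\label{eq-curv}
d_0d_1+d_1d_0=1-\tau^{n+1}.
\end{equation}
If $\tau^{n+1}=1$ for all $n$, we call $C$ a \emph{precyclic module}, and $M(C)$
is then an $S$-complex. If $b'$ is exact, the inclusion $(C,b)\to(M(C),d_0)$ is
a quasi-isomorphism.

Let $\Lambda$ be a finite-dimensional algebra and $\bar\Lambda=\Lambda/\C1$. The
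normalized Hochschild complex $\Omega(\Lambda)_n=\Lambda\ot\bar\Lambda^{\ot n}$ is
an $S$-complex with $d_0=b$ and with Connes' operator $d_1=B$. For the standard
cyclic module $C_n=\Lambda^{\ot(n+1)}$, the map $(x,y)\mapsto x+1\ot y$ is an
equivalence $M(C)\to\Omega(\Lambda)$. The projections give an equivalence
$\Omega(\Lambda\times\Lambda')\to\Omega(\Lambda)\oplus\Omega(\Lambda')$
(\cite[Chapters 1, 2]{Lo}).

\begin{theorem}[{\cite[Theorem II.5.1]{Go}}]\label{thm-good}
The map $\Lambda\to\Lambda/\rad\Lambda$ induces an isomorphism on periodic
cyclic homology. Consequently $K(\Omega(\Lambda))\subset\con{\Lambda}$ has as a basis
the classes of primitive idempotents, one for each simple $\Lambda$-module.
\end{theorem}

To see the second sentence, write $\Lambda=\Lambda_0\oplus\rad\Lambda$ with
$\Lambda_0$ semisimple. All cyclic homology groups are finite-dimensional, so
$K(\Omega(\Lambda))$ is the image of $HP_0(\Lambda)$ in $\con{\Lambda}$. By the first
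sentence this is the image of $HP_0(\Lambda_0)=\con{\Lambda_0}$.

\section{Two rotations on a resolution of $A$}
Fix a projective object $Q$ and an epimorphism $\varepsilon:Q\to\one$. Put $F=A(Q)$
and
\begin{equation*}
E_n=A(Q^{\ot(n+1)})=F\ot_A\dots\ot_AF.
\end{equation*}
These are projective bimodules by Lemma \ref{lem-bimod}. Let $\partial_i$ apply
$\varepsilon$ to the $i$-th factor, where $0\le i\le n$.

Choose $f\in F$ with $\varepsilon(f)=1\in A$. The map $x\mapsto f\ot x$ is a
contracting homotopy both for $(E,b')$ and for the augmented complex
$(E,b)\to A$. Hence $(E,b)$ is a projective resolution of $A$. The complex
$(E,b')$ is exact, bounded below and projective, so it remains exact after
applying any additive functor.

\subsection{The rotation of the contraction}
The spaces $C_n=\con{E_n}$ form a precyclic module with
\begin{equation*}
\tau[f_0\ot\dots\ot f_n]=[f_n\ot f_0\ot\dots\ot f_{n-1}].
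\end{equation*}

\begin{lemma}\label{lem-first}
There is an equivalence $M(C)\to\Omega(A)$. On $H_0$ it is the isomorphism onto
$\con{A}$ induced by $\varepsilon$.
\end{lemma}
\begin{proof}
The construction of $E$ and $C$ applies to any projective bimodule with a
surjection onto $A$. For the multiplication map $A\ot A\to A$ it gives the
standard cyclic module of $A$, through
\begin{equation*}
[(u_0\ot v_0)\ot\dots\ot(u_n\ot v_n)]\mapsto(v_nu_0,\,v_0u_1,\dots,v_{n-1}u_n).
\end{equation*}
Lift $\varepsilon$ to a bimodule map $F\to A\ot A$. Its tensor powers form a map
of projective resolutions of $A$, hence a homotopy equivalence. Their
contractions form a morphism of precyclic modules which is a quasi-isomorphism
for $b$, and $b'$ is exact on both sides.
\end{proof}

We will need another formula for $\tau$. Let $g_1\in A(X)$, $g_2\in A(Y)$, and
let $f=(1_X\ot g_2)g_1:G\to X\ot Y\ot G$ be the morphism corresponding to
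$g_1\ot g_2$. Then $1_Y\ot f=(1_{Y\ot X}\ot g_2)(1_Y\ot g_1)$, and therefore
\begin{equation}\label{eq-tau}
[g_2\ot g_1]=[(1_Y\ot g_1)g_2]=[1_Y\ot f]\in\con{A(Y\ot X)}.
\end{equation}
Here $1_Y\ot f$ is viewed as a morphism $P\to Y\ot X\ot P$ with $P=Y\ot G$.

\subsection{The rotation by the braiding}
For objects $X,Y,W$ set
\begin{align*}
&\mu_{Y,W}=m_{Y,W}(\theta_Y\ot1_W)=\theta_{Y\ot W}(1_Y\ot\theta_W^{-1}),\\
&\rho_{X,Y}=(c_{X,Y}\ot1_W)(1_X\ot\mu_{Y,W}):X\ot Y\ot W\to Y\ot X\ot W.
\end{align*}
These are natural in all variables. Let $\rho$ act on $E_n$ by composition with
$\rho_{Q^{\ot n},Q}$ for $W=G$. It is a bimodule automorphism.

\begin{lemma}\label{lem-rho}
The map $\rho$ satisfies \eqref{eq-cyclic}, and
$\rho^{n+1}(f)=\theta\cdot f\cdot\theta^{-1}$ for $f\in E_n$.
\end{lemma}
\begin{proof}
The relations \eqref{eq-cyclic} follow from naturality and $\rho_{X,\one}=1$.
The two expressions for $\mu$ give
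\begin{align*}
\mu_{Y\ot Y',W}&=\mu_{Y,Y'\ot W}(1_Y\ot\mu_{Y',W})\\
&=(c_{Y',Y}\ot1)(1_{Y'}\ot\mu_{Y,W})(c_{Y,Y'}\ot1)(1_Y\ot\mu_{Y',W}).
\end{align*}
Together with the hexagon identities this yields
$\rho_{X,Y\ot Y'}=\rho_{Y'\ot X,Y}\,\rho_{X\ot Y,Y'}$. Hence $\rho^{n+1}$ is
composition with $\mu_{Q^{\ot(n+1)},G}$. By naturality of $\theta$ it sends $f$
to $(1\ot\theta_G^{-1})f\theta_G$.
\end{proof}

It follows that the centralizers $D_n=E_n^A$ form a precyclic module with
rotation $\rho$. The center of $A$ acts on $D$ and commutes with the faces and
with $\rho$. Thus
\begin{equation}\label{eq-split}
D=\bigoplus_\beta D^\beta,\qquad D^\beta_n=(e_\beta E_ne_\beta)^{A_\beta}.
\end{equation}

\subsection{The Hopf link map}
For any object $P$ and any $f:P\to X\ot P$ we set
\begin{align*}
&\kappa_W(f)=(1_X\ot c_{P,W})(f\ot1_W)c_{W,P}:W\ot P\to X\ot W\ot P,\\
&\Phi(f)_W=\tr^P\kappa_W(f):W\to X\ot W.
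\end{align*}
Then $\Phi(f)\in\Nat(\id,X\ot-)$ and $\Phi(1_P)=h_P$. Cyclicity of the partial
trace gives
\begin{equation}\label{eq-dinat}
\Phi((1_X\ot a)g)=\Phi(ga)\qquad(g:P\to X\ot P',\ a:P'\to P).
\end{equation}
So we obtain a map $\Phi_X:\con{A(X)}\to A(X)^A$ which is natural in $X$.

\begin{lemma}\label{lem-phi}
{\rm(1)} For $f:P\to X\ot Y\ot P$ we have $\Phi(1_Y\ot f)=\rho_{X,Y}\,\Phi(f)$.

\noindent
{\rm(2)} For $f:P\to X\ot P$ and any object $U$ we have
$\Phi(f\ot1_U)=\Phi(f)\,h_U$.

\noindent
{\rm(3)} If $X$ is projective, then $\Phi_X$ is bijective.
\end{lemma}
\begin{proof}
(1) Put $\eta=\Phi(f)_W$. The hexagon identities give
\begin{equation*}
\kappa_W(1_Y\ot f)=(1_{Y\ot X}\ot c_{Y,W}\ot1_P)(1_Y\ot\kappa_W(f))(c_{W,Y}\ot1_P).
\end{equation*}
Applying $\tr^P$ we get
\begin{align*}
(1_{Y\ot X}\ot c_{Y,W})(1_Y\ot\eta)c_{W,Y}
&=(1_{Y\ot X}\ot c_{Y,W})\,c_{X\ot Y\ot W,Y}\,(\eta\ot1_Y)\\
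&=(c_{X,Y}\ot1_{W\ot Y})(1_X\ot\sigma)(\eta\ot1_Y),
\end{align*}
where, by the braid relation,
\begin{align*}
\sigma&=(1_Y\ot c_{Y,W})(c_{Y,Y}\ot1_W)(1_Y\ot c_{W,Y})\\
&=(c_{W,Y}\ot1_Y)(1_W\ot c_{Y,Y})(c_{Y,W}\ot1_Y).
\end{align*}
By \eqref{eq-trace} we have $\tr^Y\sigma=c_{W,Y}(1_W\ot\theta_Y)c_{Y,W}=\mu_{Y,W}$.
Now apply $\tr^Y$ to the first display.

(2) We have
\begin{equation*}
\kappa_W(f\ot1_U)=(1_X\ot c_{P,W}\ot1_U)(f\ot m_{W,U})(c_{W,P}\ot1_U).
\end{equation*}
The trace $\tr^U$ replaces $m_{W,U}$ by $(h_U)_W$, which commutes with the
braiding by naturality.

(3) Put $i'_P=i_{P^*}(j_P\ot1):P\ot P^*\to\LL$. The bifunctor $P\ot P'^*$ is exact,
so the coend can be computed on the projective generator
(\cite[Proposition 5.1.7]{KL}). That is, $i'_G$ identifies $\LL$ with the
quotient of $G\ot G^*$ by the images of $a\ot1-1\ot a^*$ for $a\in\End(G)$.
The functor $\Hom(\one,X\ot-)\cong\Hom(X^*,-)$ is exact. Hence we have an isomorphism
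\begin{equation*}
\con{A(X)}\cong\Hom(\one,X\ot\LL),\qquad
[f]\mapsto\hat f=(1_X\ot i'_G)(f\ot1)\coev_G.
\end{equation*}

Define $\alpha_W:\LL\ot W\to W$ by
$\alpha_W(i_Z\ot1)=(\ev_Z\ot1)(1\ot m_{Z,W}^{-1})$. Write
$\widetilde{\ev}=\ev_{G^*}(j_G\ot1)$. Naturality of the braiding gives
\begin{align*}
(c_{W,G}\ot1)(1_W\ot\coev_G)&=(1_G\ot c_{W,G^*}^{-1})(\coev_G\ot1_W),\\
(1_W\ot\widetilde{\ev})(c_{G,W}\ot1)&=(\widetilde{\ev}\ot1_W)(1_G\ot c_{G^*,W}^{-1}).
\end{align*}
Substituting these in the definition of $\Phi$, we find
\begin{equation*}
\Phi(f)_W=(1_X\ot\alpha_W)(\hat f\ot1_W).
\end{equation*}
So by adjunction $\Phi_X$ becomes the map
\begin{equation*}
\Hom(X^*,\LL)\to\Nat(X^*\ot-,\id),\qquad x\mapsto\alpha(x\ot1).
\end{equation*}
The universal property of $\LL$ identifies the target with
$\Hom(X^*\ot\LL,\one)$: a natural transformation $\xi$ corresponds to the
dinatural family $\ev_Y(\xi_{Y^*}\ot1_Y)$. Under this identification
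$\alpha(x\ot1)$ corresponds to $\omega(x\ot1)$, and Theorem \ref{thm-shimizu}
applies.
\end{proof}

Combining \eqref{eq-tau} with Lemma \ref{lem-phi} (1) and (3), we get:

\begin{proposition}\label{prop-iso}
The map $\Phi:C\to D$ is an isomorphism of precyclic modules.
\end{proposition}

\section{Periodic classes of a block}
The purpose of this section is to prove:

\begin{proposition}\label{prop-count}
For every block $\beta$ we have $\dim K(M(D^\beta))=r_\beta$.
\end{proposition}

We first replace $D^\beta$ by a complex which depends only on the algebra
$A_\beta$ and its central element $\theta e_\beta$. We then compare this complex
with $\Omega(A_\beta)$.

\subsection{A model for $D^\beta$}
Let $z$ be a central element of a finite-dimensional algebra $\Lambda$. For a word
$w=(a_1,\dots,a_n)$ in $\bar\Lambda$ put
\begin{equation*}
\ell(w)=\sum_{j=0}^n(-1)^j(a_1,\dots,a_j,z,a_{j+1},\dots,a_n).
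\end{equation*}
Then $\ell^2=0$. Define $L$ on $\Omega(\Lambda)$ by $L(a_0,w)=(a_0,\ell(w))$.

By a \emph{$z$-resolution} we mean a projective bimodule resolution $(R,d_0)$
of $\Lambda$ with a bimodule map $d_1$ of degree $1$ such that
\begin{equation*}
d_1^2=0,\qquad (d_0d_1+d_1d_0)(x)=zx-xz.
\end{equation*}
Its contraction and its centralizer are $S$-complexes.

The normalized bar resolution $\Lambda\ot\bar\Lambda^{\ot n}\ot\Lambda$ is a
$z$-resolution with $d_1(a,w,a')=(a,\ell(w),a')$. Indeed, the terms of
$(d_0d_1+d_1d_0)(a,w,a')$ cancel in pairs, except for $(az,w,a')$ and
$-(a,w,za')$. Its contraction is the $S$-complex
\begin{equation*}
\Omega_z(\Lambda)=(\Omega(\Lambda),\,b,\,L).
\end{equation*}

\begin{lemma}[{cf.\ \cite[\S7]{Ei}}]\label{lem-compare}
For any two $z$-resolutions $R$ and $R'$ there is an equivalence
$R^\Lambda\to(R')^\Lambda$.
\end{lemma}
\begin{proof}
Let $f_0:R\to R'$ be a homotopy equivalence over $\Lambda$. We construct bimodule
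maps $f_j$ of degree $2j$ with
\begin{equation*}
d_0f_j-f_jd_0=g_j,\qquad\text{where}\quad g_j=f_{j-1}d_1-d_1f_{j-1},\quad g_0=0.
\end{equation*}
Suppose that $f_0,\dots,f_{j-1}$ are given. Since $f_{j-1}$ commutes with
$x\mapsto zx-xz$ and $d_1^2=0$, we have
\begin{equation*}
d_0g_j+g_jd_0=g_{j-1}d_1+d_1g_{j-1}=0.
\end{equation*}
Thus $g_j$ is a cycle of degree $2j-1>0$ in the complex of bimodule maps
$R\to R'$. This complex has no homology in positive degrees, because $R$ is
projective and $R'$ is a resolution. Hence $f_j$ exists. The restriction of
$\sum S^jf_j$ to the centralizers is the required equivalence.
\end{proof}

\begin{lemma}\label{lem-model}
Let $z=\theta e_\beta$. Then $\delta_{n,k}(M(D^\beta))=\delta_{n,k}(\Omega_z(A_\beta))$
for all $n$ and $k$.
\end{lemma}
\begin{proof}
Form $R=M(e_\beta Ee_\beta)$ with the rotation $\rho$. As $b'$ is exact,
$(R,d_0)$ is a projective bimodule resolution of $A_\beta$. By \eqref{eq-curv} and
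Lemma \ref{lem-rho},
\begin{equation*}
(d_0d_1+d_1d_0)(x)=x-zxz^{-1}.
\end{equation*}
So $R$ becomes a $z$-resolution when $d_1$ is replaced by $x\mapsto-d_1(x)z$.

The centralizer of this $z$-resolution is $M(D^\beta)$ with $d_1$ multiplied by
$-z$. This factor does not change any $\delta_{n,k}$, since it is removed by
the automorphism which acts as $(-z)^p$ on column $p$. By Lemma
\ref{lem-compare} the centralizer is equivalent to the centralizer of the bar
resolution. The latter is isomorphic to $\Omega_z(A_\beta)$ by
\eqref{eq-higman}.
\end{proof}

\subsection{A lower bound}
\begin{lemma}\label{lem-lower}
For every central element $z$ of $\Lambda$ and all $n,k$ we have
\begin{equation*}
\delta_{n,k}(\Omega_z(\Lambda))\ge\delta_{n,k}(\Omega(\Lambda)).
\end{equation*}
\end{lemma}
\begin{proof}
Let $I$ and $J$ be the operators of Lemma \ref{lem-homotopy}, and put
$\iota=I+SJ$. This is an endomorphism of degree $0$ of $T(\Omega(\Lambda))$ which
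preserves each $T^k$. That lemma gives
\begin{equation*}
(b+SB)\iota-\iota(b+SB)=SL,\qquad SL\,\iota=\iota\,SL.
\end{equation*}
Each degree is finite-dimensional, so $e^{x\iota}$ is defined for $x\in\C$, and
\begin{equation*}
e^{-x\iota}(b+SB)e^{x\iota}=b+S(B+xL).
\end{equation*}
Take $x=1/y$ with $y\ne0$, and rescale column $p$ by $y^p$. We see that
$b+S(L+yB)$ is conjugate to $b+SB$ on every $T^k$. Hence its homology on $T^k$
has dimension $\delta_{n,k}(\Omega(\Lambda))$ for all $y\ne0$. The ranks of the
differentials can only drop at $y=0$, so the dimension of the homology can only
rise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-count}]
By Lemmas \ref{lem-model} and \ref{lem-lower} we have
\begin{equation}\label{eq-ineq}
\delta_{n,k}(M(D^\beta))\ge\delta_{n,k}(\Omega(A_\beta))
\end{equation}
for each block $\beta$. On the other hand, \eqref{eq-split}, Proposition
\ref{prop-iso} and Lemma \ref{lem-first} give
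\begin{equation*}
\sum_\beta\delta_{n,k}(M(D^\beta))=\delta_{n,k}(M(C))=\delta_{n,k}(\Omega(A))
=\sum_\beta\delta_{n,k}(\Omega(A_\beta)).
\end{equation*}
Hence \eqref{eq-ineq} is an equality for all $\beta$, $n$ and $k$. By
\eqref{eq-K} we obtain
\begin{equation*}
\dim K_k(M(D^\beta))=\dim K_k(\Omega(A_\beta))
\end{equation*}
for all $k$. For large $k$ the right-hand side is $r_\beta$ by Theorem
\ref{thm-good}.
\end{proof}

\section{Fusion matrices and blocks}
By Theorem \ref{thm-mcrae}, the results of this section apply to the modules of
every simple, $\N$-graded, self-contragredient, $C_2$-cofinite vertex operator
algebra.

\subsection{The Grothendieck algebra}
Let $K=K(M(C))$, regarded as a subspace of $\con{A}$. By Lemma \ref{lem-first} and
Theorem \ref{thm-good}, it has the basis $[1_P]$, where $P$ runs over the
indecomposable projective objects.

For an object $U$, the rule $w_U[f]=[f\ot1_U]$ defines an operator on
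$\con{A(X)}$ which is natural in $X$. It therefore commutes with the faces of $C$
and with the augmentation $C_0\to\con{A}$. It preserves $K$, since
$w_U[1_P]=[1_{P\ot U}]$.

\begin{lemma}\label{lem-dual}
The operators $w_U$ make $K$ a $\Gr(\cC)$-module isomorphic to the dual
$\Gr(\cC)^*$ of the regular module.
\end{lemma}
\begin{proof}
Pair $[1_P]$ with $[Y]$ by $\dim\Hom(P\ot Y,\one)=\dim\Hom(P,Y^*)$. The projective
covers of the simple objects and the duals of the simple objects form dual
bases. Under this pairing $w_U$ is the transpose of multiplication by $[U]$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm-main}
Let $\cC$ be a modular tensor category over $\C$.

\noindent
{\rm(1)} There are orthogonal idempotents $\epsilon_\beta$, one for each block, with
\begin{equation*}
\Gr(\cC)=\bigoplus_\beta\Gr(\cC)\epsilon_\beta.
\end{equation*}
The algebra $\Gr(\cC)\epsilon_\beta$ is local, has residue character $s_\beta$, and
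has dimension $r_\beta$. Moreover $h(\epsilon_\beta)=e_\beta$.

\noindent
{\rm(2)} Simple objects $X$ and $Y$ lie in the same block if and only if
$s_X=s_Y$.

\noindent
{\rm(3)} For every object $U$ we have
\begin{equation*}
\det(x-N_U)=\prod_{X:\,\text{\rm simple}}\bigl(x-s_X(U)\bigr).
\end{equation*}
\end{theorem}
\begin{proof}
By Proposition \ref{prop-iso} and \eqref{eq-split}, $\Phi$ induces an isomorphism
\begin{equation*}
K\cong\bigoplus_\beta K(M(D^\beta)).
\end{equation*}
By Lemma \ref{lem-phi} (2) it carries $w_U$ to multiplication by $h_U$, which
preserves each summand. So we have a decomposition $K=\bigoplus_\beta K^\beta$ of
$\Gr(\cC)$-modules, and $\dim K^\beta=r_\beta$ by Proposition \ref{prop-count}.
The element $(h_U-s_\beta(U))e_\beta$ is nilpotent. Hence every $u\in\Gr(\cC)$ acts
on $K^\beta$ as $s_\beta(u)$ plus a nilpotent operator.

Since $\Gr(\cC)$ is commutative, Lemma \ref{lem-dual} shows that
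$\End_{\Gr(\cC)}(K)=\Gr(\cC)$. The projections onto the $K^\beta$ are therefore
orthogonal idempotents $\epsilon_\beta\in\Gr(\cC)$ with sum $1$, and
\begin{equation*}
K^\beta\cong(\Gr(\cC)\epsilon_\beta)^*.
\end{equation*}
Thus $\Gr(\cC)\epsilon_\beta$ has dimension $r_\beta>0$ and acts faithfully on
$K^\beta$. It follows that it is local with residue character $s_\beta$.

In particular $s_{\beta'}(\epsilon_\beta)$ is $1$ for $\beta'=\beta$ and is $0$
otherwise. So the central idempotent $h(\epsilon_\beta)$ is $e_\beta$, and the
characters $s_\beta$ are distinct. This proves (1) and (2). Finally $[U]$ acts on
$\Gr(\cC)\epsilon_\beta$ with characteristic polynomial
$(x-s_\beta(U))^{r_\beta}$, which gives (3).
\end{proof}

\begin{corollary}
The matrix $(s_X(Y))$, indexed by the simple objects, has rank equal to the
number of blocks. The radical of $\Gr(\cC)$ has dimension
$\sum_\beta(r_\beta-1)$. The group ${\rm Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts
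on the blocks by $s_{\sigma(\beta)}=\sigma\circ s_\beta$, and
$r_{\sigma(\beta)}=r_\beta$.
\end{corollary}
\begin{proof}
Distinct characters are linearly independent, which gives the first statement.
The second follows from Theorem \ref{thm-main} (1). For the third, the fusion
matrices have integer entries, so the Galois group permutes the characters of
the Grothendieck ring and preserves their multiplicities.
\end{proof}

\subsection{Simple projective objects}
The next lemma is a form of the known description of the Higman ideal
(\cite{La,CW,GR2}). We include a proof.

\begin{lemma}\label{lem-higman}
For every block $\beta$ there is a projective object $P$ with $h_Pe_\beta\ne0$.
\end{lemma}
\begin{proof}
The maps $\Phi_Q$ and $\gamma_F$ are bijections $\con{F}\to F^A$, and both are
compatible with the surjection $\varepsilon:F\to A$. Hence
\begin{equation*}
\Phi_\one(\con{A})=\varepsilon(F^A)=\gamma_A(\con{A}).
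\end{equation*}
The element $\gamma_A[e_\beta]$ lies in $A_\beta$. It is nonzero because
$\phi(\gamma_A[e_\beta])=\dim A_\beta$. So $\Phi_\one(\con{A})e_\beta\ne0$.

If $a$ is a nilpotent endomorphism of any object, then $\Phi(a)=0$. Indeed, by
\eqref{eq-dinat} we may replace $a$ by its restriction to its image, and argue
by induction on the length. Since $A$ is spanned by idempotents and nilpotent
elements, $\Phi_\one(\con{A})$ is spanned by the elements $\Phi(1_P)=h_P$ with $P$
projective.
\end{proof}

\begin{theorem}\label{thm-proj}
For a simple object $X$ in a block $\beta$, the following are equivalent:
{\rm(i)} $X$ is projective;
{\rm(ii)} $r_\beta=1$;
{\rm(iii)} $s_X$ has multiplicity one in the regular representation of $\Gr(\cC)$.
\end{theorem}
\begin{proof}
Conditions (ii) and (iii) are equivalent by Theorem \ref{thm-main}. A projective
object is injective, so (i) implies (ii).

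Suppose that $r_\beta=1$, and take $P$ as in Lemma \ref{lem-higman}. By Theorem
\ref{thm-main} (1) we have $[P]\epsilon_\beta=s_X(P)\epsilon_\beta$. Applying $h$
gives $h_Pe_\beta=s_X(P)e_\beta$, so $s_X(P)\ne0$. The morphism
$(h_P)_X=s_X(P)1_X$ factors through the projective object $X\ot P\ot P^*$. Hence
$X$ is projective.
\end{proof}

\begin{remark}
Two theorems of \cite{GR2} follow for ribbon categories. The Frobenius--Perron
character has multiplicity one, so $\cC$ has a simple projective object. If
$\Gr(\cC)$ is semisimple, then every $r_\beta$ is $1$, so $\cC$ is semisimple.
\end{remark}

\begin{remark}
Consider the even part $\mathscr F^+$ of $d$ pairs of symplectic fermions, with
simple modules $\mathscr F^\pm$ and $\mathscr F^\pm_t$. The Klein four group found
in \cite{AA} records the simple quotients of fusion products, whereas
$\Gr(\cC)$ records all composition factors. Put $u=[\mathscr F^-]$ and
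$v=[\mathscr F_t^+]$. Then $uv=[\mathscr F_t^-]$, $u^2=1$ and $v^2=2^{2d-1}(1+u)$
(\cite{GR1,Mc2}), so
\begin{equation*}
\Gr(\cC)\cong\C[v]/(v^2)\times\C\times\C.
\end{equation*}
The theorems give one block with two simple modules and two simple projective
modules. These are the known blocks $\{\mathscr F^+,\mathscr F^-\}$,
$\{\mathscr F_t^+\}$ and $\{\mathscr F_t^-\}$.
\end{remark}

\begin{remark}
Characteristic zero is essential. In characteristic $p$ the Drinfeld double of
$\mathbb Z/p\mathbb Z$ has $p$ blocks, each with one simple module. None of these
modules is projective, and all their Hopf link invariants equal $1$.
\end{remark}

\appendix
\section{Appendix}
Here we verify the identities used in Lemma \ref{lem-lower}. They are the Cartan
homotopy formula (\cite{Ri,Ge}) for the Hochschild $0$-cochain $z$.

\subsection{A homotopy formula}
We write elements of $\Omega(\Lambda)$ as $(a,w)$, where $a\in\Lambda$ and $w$ is a
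word in $\bar\Lambda$ of length $|w|$. Put $\sigma(p,q)=(-1)^{(p+1)q}$. With sums
over all factorizations $w=w_1w_2$, Connes' operator is
\begin{equation*}
B(a,w)=\sum\sigma(|w_1|,|w_2|)\,(1,w_2,a,w_1).
\end{equation*}
For a central element $z$ we define
\begin{equation*}
I(a,w)=(za,w),\qquad J(a,w)=\sum\sigma(|w_1|,|w_2|)\,(1,\ell(w_2),a,w_1).
\end{equation*}

\begin{lemma}\label{lem-homotopy}
We have $bI=Ib$, $LI=IL$, $BJ=JB=0$, $LJ=JL$ and
\begin{equation}\label{eq-cartan}
bJ-Jb+BI-IB=L.
\end{equation}
\end{lemma}
\begin{proof}
The first two identities are clear. Every term of $BJ$ and of $JB$ has a letter
$1$ in $\bar\Lambda$, so both vanish.

We have $\ell(w,a,w')=(\ell(w),a,w')-(-1)^{|w|}(w,a,\ell(w'))$. The sum of all
factorizations of $\ell(w)$ is
\begin{equation*}
\sum\Bigl(\ell(w_1)\ot w_2+(-1)^{|w_1|}w_1\ot\ell(w_2)\Bigr).
\end{equation*}
Using $\ell^2=0$, we find that $LJ(a,w)$ and $JL(a,w)$ both equal
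\begin{equation*}
\sum(-1)^{|w_1||w_2|}(1,\ell(w_2),a,\ell(w_1)).
\end{equation*}

To prove \eqref{eq-cartan}, let $n=|w|$ and sort the terms of $bJ(a,w)$ by the
face which produces them.

\medskip\noindent
(i) The first face moves the first letter into position $0$. The terms in which
this letter is $z$ add up to $IB(a,w)$. If it is the letter $x$ of $w=w'xw''$, we
get
\begin{equation*}
-\sigma(|w'|,|w''|+1)\,(x,\ell(w''),a,w').
\end{equation*}

\noindent
(ii) The last face moves the last letter into position $0$, with the sign
$(-1)^n$. If this letter is $a$, we get $(-1)^n\sigma(0,n)(a,\ell(w))=L(a,w)$. If it
is the letter $x$ of $w=w'xw''$, we get
\begin{equation*}
(-1)^n\sigma(|w'|+1,|w''|)\,(x,\ell(w''),a,w').
\end{equation*}
This cancels the term in (i), because $n=|w'|+|w''|+1$.

\medskip\noindent
(iii) The faces which multiply $z$ with a letter of $w_2$ cancel in pairs, as $z$
is central. The faces which multiply $z$ with $a$ add up to $-BI(a,w)$.

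\medskip\noindent
(iv) The remaining faces multiply two adjacent letters of $(w_2,a,w_1)$ which are
not separated by $z$. They correspond bijectively to the terms of $Jb(a,w)$. We
compare the signs, supposing that $z$ is preceded by $j$ letters of $w_2$ and
writing $\sigma=\sigma(|w_1|,|w_2|)$. If the face multiplies the letters numbered
$i$ and $i+1$ of $(a,w_1)$, counted from $0$, then both signs are
$(-1)^{i+j+|w_1||w_2|}$. If it multiplies the letters numbered $k$ and $k+1$ of
$(w_2,a)$, counted from $1$, then both signs are $(-1)^{j+k}\sigma$ for $j>k$, and
both are $-(-1)^{j+k}\sigma$ for $j<k$.

\medskip
Adding the four contributions gives $bJ=IB+L-BI+Jb$, which is \eqref{eq-cartan}.
\end{proof}

\end{document}
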